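\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{L}}
\newcommand{\HH}{\mathtt{H}}
\newcommand{\OC}[1]{\overline{\mathcal{O}(#1)}}

\title{A Short Construction of Universal Quasiminimal Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salo's theorem that every infinite recursive minimal subshift is the only nontrivial subsystem of a recursive universal subshift. The example is defined by one recursion on words, in which the earlier words serve as names of Turing machines. The proof applies to finite minimal subshifts as well, so the single subsystem can even be a fixed point.
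\end{abstract}

\section{Introduction}
\label{sec:Intro}

Minimal subshifts are too rigid to compute. Delvenne, K\r{u}rka and Blondel \cite{DeKuBl06} showed that if the language of a minimal subshift is recursive, then one can also decide whether it meets a given regular language. They call a system \emph{universal} when this problem is $\Sigma^0_1$-complete, and they conjectured that universality requires infinitely many subsystems.

Salo \cite{Sa17} named the subshifts with finitely many subsystems \emph{quasiminimal}, and refuted the conjecture for $\Z$-actions in the following strong form. Here, a subsystem is \emph{nontrivial} if it is nonempty and proper.

\begin{theorem}[{\cite[Theorems 2 and 3]{Sa17}}]
\label{thm:Salo}
Every infinite recursive minimal subshift $Y$ is the only nontrivial subsystem of a recursive, transitive and uncountable subshift $X$ whose halting problem along a clopen set is $\Sigma^0_1$-complete. In particular, a recursive quasiminimal $\Z$-subshift can be universal.
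\end{theorem}

The only earlier proof we know is the original one, which substitutes words of $Y$ into the ruler sequence $0102010301\ldots$. It determines the subsystems by compactness arguments in the orbit closure of that sequence in $(\N \cup \{\infty\})^\Z$ \cite[Section~2.2 and Lemma~4]{Sa17}.\footnote{Numbered references to \cite{Sa17} follow the arXiv version.} It names Turing machines by a prefix code and a suffix code extracted from the language of $Y$ \cite[Lemma~5]{Sa17}, and joins the names by a dovetailed family of connecting words. Finally, it decides the language by undoing the substitution and using the rules for extending subwords of the ruler sequence. The countable examples of \cite[Section~3.4]{Sa17} give a quicker proof of the last sentence of Theorem~\ref{thm:Salo}, but they have more than one nontrivial subsystem.

We replace these ingredients by one explicit sequence of words $w_0, w_1, \ldots$ and one induction. The new idea is to let the word $w_e$ itself be the name of the $e$th machine. Then nothing has to be encoded in $Y$, and the hypotheses on $Y$ almost disappear.

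\begin{theorem}
\label{thm:Main}
For every nonempty recursive subshift $Y$ there is a subshift $X \supsetneq Y$ such that
\begin{enumerate}
\item[(a)] $X$ is transitive and has no isolated points, and so is uncountable,
\item[(b)] every proper subsystem of $X$ is contained in $Y$,
\item[(c)] $X$ is recursive, and
\item[(d)] $X$ is universal, and its halting problem along a clopen set is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

If $Y$ is minimal, then (b) says that $Y$ is the only nontrivial subsystem of $X$, so Theorem~\ref{thm:Salo} follows. The proof is in Section~\ref{sec:Universal}, and uses no result of the papers cited here.

Two of its ideas are borrowed. From \cite{Sa17} we keep the plan of placing longer and longer words of $Y$ in the gaps of a self-similar pattern, and of recording a halting computation in the way the two ends of a gap are paired. The shape of the recursion comes from the symbolic construction of rank-one systems \cite{Fe97}. In particular, Lemma~\ref{lem:Built} and part (b) are analogues of standard facts about rank-one subshifts, see \cite[Sections~3.1 and~4.1]{GaZi18}. A related result, which places no restriction on subsystems, is that of Kuske, Liu and Moskvina \cite[Theorem~5.3]{KuLiMo18}: a recursive and recurrent bi-infinite word can have a decidable set of subwords and an undecidable monadic theory.

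\section{Definitions and basic facts}

\subsection{Words and subshifts}

Alphabets are finite, $0 \in \N$, and $\lambda$ is the empty word. A \emph{subshift} over $A$ is a closed set $X \subset A^\Z$ with $\sigma(X) = X$, where $\sigma(x)_i = x_{i+1}$. Its \emph{subsystems} are the subshifts it contains, and it is \emph{minimal} if it is nonempty and has no nontrivial subsystem.

We write $u \sqsubset v$ when the word $u$ occurs in the word or point $v$. The \emph{language} $\B(X)$ consists of the words occurring in points of $X$, and $\B_n(X)$ of those of length $n$. A point lies in $X$ exactly when all its subwords lie in $\B(X)$. We call $X$ \emph{recursive} if $\B(X)$ is. The language of the orbit closure $\OC{x}$ is the set of subwords of $x$. As in \cite{Sa17}, $X$ is \emph{transitive} if it has a point in both of whose tails every word of $\B(X)$ occurs infinitely often.

The cylinder $[u]$ is the set of points in which $u$ occurs starting at coordinate~$0$. Clopen sets are given to algorithms as finite unions of shifted cylinders.

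\subsection{The decision problems}

\begin{definition}
A subshift $X$ is \emph{universal} if it is $\Sigma^0_1$-complete to determine whether $\B(X) \cap L \neq \emptyset$ for a given regular language $L$. Its \emph{halting problem along a clopen set} asks, given clopen sets $C, D, E$, whether there are $z \in X$ and $j \in \N$ such that
\[ z \in C, \qquad \sigma^j(z) \in D, \qquad \sigma^i(z) \in E \mbox{ for } 0 < i < j. \]
\end{definition}

Completeness refers to many-one reductions. In both problems a positive answer is witnessed by a finite word of $\B(X)$, so both are in $\Sigma^0_1$ when $X$ is recursive.

Fix an effective list $T_0, T_1, \ldots$ of all Turing machines, run on empty input, in which $T_0$ never halts and $T_1$ halts in one step. The set $\{e \;|\; T_e \mbox{ halts}\}$ is $\Sigma^0_1$-complete.

\section{Quasiminimality and universality}
\label{sec:Universal}

\subsection{The example}

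Let $Y \subset S^\Z$ be a nonempty recursive subshift. Take two new letters $\#$ and $\HH$, which we call \emph{markers}. Let $c_{e,n} = \HH$ if $T_e$ halts within $n$ steps, and $c_{e,n} = \lambda$ otherwise. Define
\begin{equation}
\label{eq:Recursion}
w_0 = \#, \qquad w_{n+1} = w_n \prod_{e=0}^{n} \; \prod_{s \in \B_{n+1}(Y)} \big( c_{e,n} \, s \, w_e \, w_n \big),
\end{equation}
where the products are concatenations, with $e$ increasing and $s$ in lexicographic order. The word $w_n$ is computable from $n$. The gap $s$ stops short words from seeing both the flag $c_{e,n}$ and the name $w_e$, while a finite automaton can cross a gap of any length.

\begin{example}
If $Y = \{0^\Z\}$, then $w_1 = \#0\#\#$ and $w_2 = w_1 \cdot 00\,w_0 w_1 \cdot \HH\,00\,w_1 w_1$.
\end{example}

The word $w_{n+1}$ begins and ends with disjoint copies of $w_n$. In particular, every $w_n$ begins with $\#$, and $|w_n| > n$. Write $w_0$ at the origin, and for each $n$ in turn extend the written word $w_n$ to $w_{n+1}$, to the right if $n$ is even and to the left if $n$ is odd. This defines a point $x$, and our subshift is
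\[ X = \OC{x}. \]
Thus $\B(X)$ consists of the words that occur in some $w_m$, equivalently in $w_m$ for all large $m$. It contains $\B(Y)$ and $\#$, so $X \supsetneq Y$.

We need one lemma. An \emph{$n$-spacer} is either the empty word or a word $cst$ with
\[ c \in \{\lambda, \HH\}, \qquad s \in \B(Y), \; |s| > n, \qquad t \in \{\lambda, w_0, \ldots, w_{n-1}\}. \]

\begin{lemma}
\label{lem:Built}
If $m \geq n$, then $w_m = w_n g_1 w_n \cdots g_k w_n$ for some $k \geq 0$ and $n$-spacers $g_1, \ldots, g_k$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m = n$ being trivial. By \eqref{eq:Recursion}, $w_{m+1}$ consists of copies of $w_m$, which have the required form, separated by words $c s w_e$ with $|s| = m+1$ and $e \leq m$. If $e < n$, such a word is an $n$-spacer. If $e \geq n$, then $w_e$ has the required form too, and is joined to its neighbors by the $n$-spacers $cs$ and $\lambda$.
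\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(a) Step $n$ in the construction of $x$ adds a new copy of $w_n$, on alternating sides. Hence every word of $\B(X)$ occurs infinitely often in both tails of $x$, and $X$ is transitive. An isolated point of $X$ would be a shift of $x$. The word isolating it would recur in $x$, making $x$ periodic. This is impossible, since $x$ contains both $\#$ and arbitrarily long words without $\#$. A nonempty compact metric space without isolated points is uncountable.

\medskip
(b) Suppose $z \in X$ has a marker at coordinate $i$. Given $n$, let $r = 2|w_n|$, and locate the window $z_{[i-r,i+r]}$ inside some $w_m$ with $m \geq n$. In the decomposition of Lemma~\ref{lem:Built}, the central marker lies in a copy of $w_n$, or in the part $c$ or $t$ of a spacer. These parts have length at most $|w_n|$ and are adjacent to a copy of $w_n$. So the window contains $w_n$. As $n$ was arbitrary, $\OC{z} = X$.

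Therefore no marker occurs in a proper subsystem of $X$. By Lemma~\ref{lem:Built} with $n = 0$, every word of $\B(X)$ without markers is in $\B(Y)$, so the subsystem is contained in $Y$.

\medskip
(c) It suffices to show that every $u \in \B_n(X)$ with $n \geq 1$ already occurs in $w_{n+1}$, since then $\B_n(X)$ can be read off from $w_{n+1}$. By \eqref{eq:Recursion},
\begin{equation}
\label{eq:Occurs}
w_n \, c_{e,n} \, v \, w_e \, w_n \sqsubset w_{n+1} \quad \mbox{for all } e \leq n \mbox{ and } v \in \B_{n+1}(Y).
\end{equation}
Since $|u| < |w_n|$, Lemma~\ref{lem:Built} gives $u \sqsubset w_n g w_n$ for some $n$-spacer $g$. If $g = \lambda$, apply \eqref{eq:Occurs} with $e = n$. Otherwise $g = cst$ with $|s| > n$, so $u$ cannot reach across $s$. Hence
\[ u \sqsubset w_n c v \quad \mbox{or} \quad u \sqsubset v t w_n \]
for some subword $v$ of $s$ of length $n+1$. Both words are covered by \eqref{eq:Occurs}. For the first, take $e = 0$ if $c = \lambda$ and $e = 1$ if $c = \HH$. For the second, take $e = n$ if $t = \lambda$, and otherwise the index $e$ with $t = w_e$.

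\medskip
(d) We claim that
\begin{equation}
\label{eq:Reduction}
T_e \mbox{ halts} \iff \B(X) \cap \HH \, S^* w_e \# \neq \emptyset.
\end{equation}
If $T_e$ halts, then $c_{e,n} = \HH$ for some $n \geq e$, and \eqref{eq:Recursion} exhibits such a word in $w_{n+1}$.

Conversely, suppose $\HH v w_e \# \sqsubset x$ with $v \in S^*$. By \eqref{eq:Recursion} and induction, every $\HH$ in every $w_m$, and hence in $x$, begins a word $\HH s w_f \#$ where $s \in S^*$ and $T_f$ halts. Compare these two words at the given occurrence of $\HH$. As $w_e$ and $w_f$ both begin with $\#$, we have $v = s$, and so one of $w_e\#$ and $w_f\#$ is a prefix of the other. But for $p < q$, the word $w_q$ begins with $w_{p+1}$, in which the prefix $w_p$ is followed by a letter of $S$. Thus $e = f$, and $T_e$ halts.

The language $\HH S^* w_e \#$ is regular and computable from $e$. The right side of \eqref{eq:Reduction} is also the instance
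\[ C = [\HH], \qquad D = [w_e\#], \qquad E = \bigcup_{a \in S} [a] \]
of the halting problem along a clopen set. So both problems are $\Sigma^0_1$-hard, and by (c) they are $\Sigma^0_1$-complete.
\end{proof}

\subsection{Some remarks}

\begin{enumerate}
\item Two features of the theorem cannot be improved. A nontrivial subsystem is necessary by \cite{DeKuBl06}. The set $E$ is necessary when $Y$ is minimal, because plain reachability between clopen sets is decidable in recursive quasiminimal subshifts \cite[Corollary~2]{Sa17}.

\item In \cite[Section~4.4]{Sa17}, subshifts with exactly one nontrivial subsystem are divided into four types, and Problem~1 there asks what is decidable for types 2 and 3. Type 3 means that there are no isolated points and the nontrivial subsystem is finite. Taking $Y$ to be a periodic orbit in Theorem~\ref{thm:Main} shows that a recursive subshift of type 3 can be universal, with a $\Sigma^0_1$-complete halting problem along a clopen set. Our construction says nothing about type 2, where the subshift is uncountable and has an isolated point.
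\end{enumerate}

\begin{thebibliography}{9}

\bibitem{DeKuBl06}
J.-C. Delvenne, P. K\r{u}rka and V. D. Blondel.
\newblock Decidability and universality in symbolic dynamical systems.
\newblock \emph{Fundamenta Informaticae}, 74(4):463--490, 2006. arXiv:cs/0404021.

\bibitem{Fe97}
S. Ferenczi.
\newblock Systems of finite rank.
\newblock \emph{Colloquium Mathematicum}, 73(1):35--65, 1997.

\bibitem{GaZi18}
S. Gao and C. Ziegler.
\newblock Topological mixing properties of rank-one subshifts.
\newblock arXiv:1806.11005, 2018.

\bibitem{KuLiMo18}
D. Kuske, J. Liu and A. Moskvina.
\newblock Infinite and bi-infinite words with decidable monadic theories.
\newblock \emph{Logical Methods in Computer Science}, 14(3:9), 2018. arXiv:1712.03759.

\bibitem{Sa17}
V. Salo.
\newblock Decidability and universality of quasiminimal subshifts.
\newblock \emph{Journal of Computer and System Sciences}, 89:288--314, 2017. arXiv:1411.6644.

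\end{thebibliography}

\end{document}
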